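\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem*{The*}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{{\bf SL}}

\begin{document}

\title{Convex cones and SYZ geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heller, Ouyang, and Pedit that infinitely many non-isometric semi-flat Calabi--Yau metrics live on special Lagrangian torus bundles over a $3$-ball minus a Y-vertex. The monodromy groups are written down from the solutions of $r^2+s^2+1=3rs$, and the hyperbolic affine spheres over the thrice-punctured sphere are obtained from invariant convex cones. Neither Higgs bundles nor character varieties are needed, and the total spaces turn out to be pairwise non-homeomorphic.
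\end{abstract}

\maketitle

\section{Introduction}

The picture of mirror symmetry proposed by Strominger, Yau, and Zaslow \cite{SYZ} calls for Calabi--Yau $3$-folds fibered by special Lagrangian tori. In the {\em semi-flat} model such a fibration is encoded by two structures on its base $B$: a flat affine structure with linear monodromy in $\SL_3(\Z)$, and a {\em Monge--Amp\`ere metric}, locally the Hessian of a convex function $\phi$ with $\det D^2\phi=1$. The total space is $TB/\Lambda$ for the parallel lattice bundle $\Lambda$. Singular fibers are expected over a trivalent graph, so a basic problem is to find these structures on an open $3$-ball from which a {\em Y-vertex}, the union of three radii, has been removed. In polar coordinates this base is
\[
B=\Sigma\times(0,1)\,,\qquad \Sigma=\P^1\setminus\{0,1,\infty\}\,.
\]

Loftin, Yau, and Zaslow \cite{LYZ}, \cite{LYZerr}, building on Baues and Cort\'es \cite{BauC}, produced Monge--Amp\`ere metrics on $B$ by coning affine spheres modeled on $\Sigma$. A hyperbolic affine sphere is given by a holomorphic cubic differential $Q$ and a metric $g=e^{2u}g_0$, where $g_0$ is the complete hyperbolic metric, subject to the {\em Tzitz\'eica equation}\footnote{This is equation (1.1) of \cite{HOP} with $H=1$, up to the normalization of the Laplacian and of $Q$.}
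\begin{equation}\label{eq:Tz}
\triangle_{g_0}u+|Q|^2_{g_0}e^{-4u}-e^{2u}+1=0\,.
\end{equation}
The cubic differentials on $\Sigma$ with at most double poles at the punctures are the multiples of
\[
Q_*=\frac{dz^3}{z^2(z-1)^2}\,,
\]
and each of them admits a bounded solution $u$, see \cite{L}, \cite{HOP}. The resulting monodromy lies in $\SL_3(\R)$, and the difficulty is to make it integral.

Heller, Ouyang, and Pedit \cite{HOP} proved that infinitely many members of this family have integral monodromy. They describe the unipotent character variety of $\Sigma$ as a cubic surface, determine its real components, and find integral points with the help of a recursion due to Alekseyev. To reach those points from a cubic differential, they classify the relevant parabolic Higgs bundles, single out the real ones, and apply Simpson's correspondence together with the continuous dependence of the harmonic metric.

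We start from the monodromy instead, so that no moduli space has to be understood. Each solution of the Markov equation $r^2+s^2+1=3rs$ gives three unipotent integer matrices with product $\mathrm I$, and a check of signs shows that they preserve a proper convex cone. By the theorem of Cheng and Yau this cone contains an invariant affine sphere. Comparison with a hyperboloid shows that the three matrices act on it as parabolic M\"obius transformations, with cusps of finite area. The first fact forces the quotient to be $\Sigma$, and the second forces $Q$ to have at most double poles. Apart from textbook material, we use only the Cheng--Yau theorem and the Omori--Yau maximum principle.

Several of these ideas have precedents. Marquis \cite{Mar1}, \cite{Mar2} described the convex projective surfaces of finite volume, and Benoist and Hulin \cite{BH} matched them with cubic differentials having at most double poles. These general theories offer another way around Higgs bundles. We do not invoke them: Theorem~\ref{thm:cusps} is a direct proof of the one special case we need, and it borrows from them the idea of comparing a cusp with an ellipse. Integral representations generated by two elements of order three appear in the work of Long, Reid, and Thistlethwaite \cite{LRT} on the $(3,3,4)$ triangle group, and Kim and Ko \cite{KK} recently used equations of Markov type for Coxeter polygons. The nested triangles behind our cone are in the spirit of Goldman \cite{Go}, Schwartz \cite{Sch}, and Fock and Goncharov \cite{FG}. We have not found the matrices \eqref{eq:U}, or the use of homology to separate the examples, in earlier work.

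We obtain the main theorem of \cite{HOP}, with a stronger conclusion. The precise version is Theorem~\ref{thm:main}.

\begin{The*}
Infinitely many of the hyperbolic affine spheres over $\Sigma$ with $Q\in\C Q_*$ and $u$ bounded have monodromy in $\SL_3(\Z)$. They yield infinitely many semi-flat Calabi--Yau $3$-folds $TB/\Lambda$, fibered by special Lagrangian tori over the $3$-ball minus a Y-vertex, no two of which are isometric, or even homeomorphic.
\end{The*}

\section{Affine spheres, convex cones, and K\"ahler metrics}

This section collects standard material, for which we refer to \cite{Lsurvey} and \cite[Section 2.1]{LM}.

\subsection{Hyperbolic affine spheres}
An immersed surface $f\colon S\to\R^3$ transverse to its position vector determines a connection $\nabla$ and a symmetric form $g$ by
\begin{equation}\label{eq:structure}
D_X\,df(Y)=df(\nabla_XY)+g(X,Y)f\,.
\end{equation}
It is a {\em hyperbolic affine sphere} if $g$, the {\em Blaschke metric}, is positive definite with area form $\det(df,df,f)$. In that case $g$ makes $S$ a Riemann surface, and $\nabla-\nabla^g=g^{-1}\circ(Q+\bar Q)$ for a holomorphic cubic differential $Q$, the {\em Pick differential}. The curvature of $g$ is
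\begin{equation}\label{eq:Gauss}
K_g=-1+|Q|_g^2\,,
\end{equation}
where $|Q|_g^2=8|q|^2\lambda^{-3}$ for $Q=q\,dz^3$ and $g=\lambda|dz|^2$. For $g=e^{2u}g_0$ this is \eqref{eq:Tz}.

Let $(t,x,y)$ be unimodular linear coordinates, and write $f=(1,x,y)/w$ with $w(x,y)>0$. Then $g=-D^2w/w$, and $f$ is a hyperbolic affine sphere exactly when
\begin{equation}\label{eq:MA}
D^2w<0\,,\qquad \det D^2w=w^{-4}\,.
\end{equation}
Its area form is $w^{-3}dx\,dy$.

\subsection{Convex cones}
A nonempty open convex cone is {\em proper} if its closure contains no line.

\begin{The}[Cheng--Yau \cite{CY77}, \cite{CY86}; see {\cite[Sections 5--7]{Lsurvey}}]\label{thm:CY}
For every proper cone $C\subset\R^3$ there is a unique continuous function $w_C\colon\overline C\to[0,\infty)$, homogeneous of degree one, zero on $\partial C$, smooth and positive in $C$, such that $S=\{w_C=1\}$ is a hyperbolic affine sphere. The Blaschke metric of $S$ is complete.
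\end{The}

We call $S$ the affine sphere of $C$. It is simply connected, and the restriction of $w_C$ to $\{t=1\}$ satisfies \eqref{eq:MA}. By uniqueness, the stabilizer of $C$ in $\SL_3(\R)$ acts on $S$. This action is faithful, holomorphic, and preserves $g$ and $Q$.

\begin{Lem}\label{lem:compare}
If $C'\subset C$ are proper cones, then $w_{C'}\le w_C$ on $C'$.
\end{Lem}
\begin{proof}
Choose coordinates in which $\overline C$ has the compact cross section $t=1$, and let $w',w$ be the restrictions to it. A positive maximum of $w'-w$ on the cross section of $\overline{C'}$ would be attained at an interior point. There $D^2w'\le D^2w<0$, so \eqref{eq:MA} gives $(w')^{-4}\ge w^{-4}$, a contradiction.
\end{proof}

\subsection{The maximum principle}
The Omori--Yau principle \cite{Yau} says that, on a complete manifold with Ricci curvature bounded below, a smooth function $\eta$ which is bounded below admits a sequence of points along which $\eta\to\inf\eta$, $|d\eta|\to0$, and $\liminf\triangle\eta\ge0$. We use it in the following form.

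\begin{Lem}\label{lem:max}
Let $\theta\ge0$ be a smooth function on a complete surface with curvature bounded below, and let $\alpha>0$. If $\triangle\log\theta\ge\theta-\alpha$ wherever $\theta>\alpha$, then $\theta\le\alpha$.
\end{Lem}
\begin{proof}
Put $\eta=(1+\theta)^{-1/2}$. Where $\theta>\alpha$ we have $\triangle\theta\ge\theta\triangle\log\theta\ge\theta(\theta-\alpha)$, hence
\[
\frac{\theta(\theta-\alpha)}{(1+\theta)^2}\le\eta^4\triangle\theta=6|d\eta|^2-2\eta\triangle\eta\,.
\]
If $\sup\theta>\alpha$, then along an Omori--Yau sequence the left side has a positive limit, while the right side has $\limsup\le0$.
\end{proof}

This gives Calabi's estimate \cite{Calabi} and the usual consequences of the Schwarz lemma of Ahlfors and Yau.

\begin{Lem}\label{lem:estimates}
The affine sphere $S$ of a proper cone has the following properties.
\begin{enumerate}[(i)]
\item $|Q|_g\le1$.
\item If $S$ is conformal to the hyperbolic plane $(\HH^2,g_0)$, then
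\[
g_0\le g\le(1+\sup|Q|^2_{g_0})\,g_0\,.
\]
\item No other complete conformal metric on $S$ solves \eqref{eq:Gauss} for the same $Q$.
\end{enumerate}
\end{Lem}
\begin{proof}
By \eqref{eq:Gauss} we have $K_g\ge-1$, so Lemma~\ref{lem:max} applies to $g$. For (i) take $\theta=|Q|_g^2$, which satisfies $\triangle_g\log\theta=6K_g=6(\theta-1)$ away from its zeros.

For the rest, recall that $\triangle_g\log\theta=2(K_g-\theta K_{\theta g})$ for any positive function $\theta$. If $\theta g=g_0$, the right side is at least $2(\theta-1)$, whence $g_0\le g$. Thus $u\ge0$, and \eqref{eq:Tz} gives
\[
\triangle_{g_0}\log e^{2u}\ge2\,(e^{2u}-1-\sup|Q|_{g_0}^2)\,,
\]
which yields the upper bound in (ii). Finally, if $\theta g$ is complete and solves \eqref{eq:Gauss}, then $\triangle_g\log\theta=2(\theta-1)+2(1-\theta^{-2})|Q|_g^2$. Hence $\theta\le1$, and $\theta=1$ by symmetry.
\end{proof}

\subsection{Semi-flat metrics}
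The following is the coning construction of \cite{BauC}, \cite{LYZerr}.

\begin{Lem}\label{lem:cone}
Let $\Gamma\subset\SL_3(\Z)$ preserve a proper cone $C$ and act freely and properly on its affine sphere $S$. Put $\tilde B=\{p\in C\,;\,w_C(p)<1\}\cong S\times(0,1)$. Then
\[
X=(\tilde B\times\R^3/\Z^3)/\Gamma\longrightarrow\tilde B/\Gamma=(S/\Gamma)\times(0,1)
\]
is a special Lagrangian torus fibration of a semi-flat Calabi--Yau $3$-fold, and $\pi_1(X)=\Z^3\rtimes\Gamma$.
\end{Lem}
\begin{proof}
Let $\phi=\psi(w_C)$, where $\psi'(\varrho)=-(1-\varrho^3)^{1/3}$. At a point $\varrho f$ with $f\in S$, use the unimodular basis $(\epsilon_1,\epsilon_2,f)$, where $\epsilon_1,\epsilon_2$ is an orthonormal basis of $T_fS$. By \eqref{eq:structure} and homogeneity, $dw_C=(0,0,1)$ and $D^2w_C=-\varrho^{-1}\diag(1,1,0)$. Therefore
\[
D^2\phi=\diag(-\psi'/\varrho,\,-\psi'/\varrho,\,\psi'')\,,\qquad \psi''=\varrho^2(1-\varrho^3)^{-2/3}\,,
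\]
which is positive definite with determinant one.

On $\tilde B\times\R^3$ with coordinates $z_j=x_j+iy_j$, the K\"ahler metric $\sum\phi_{jk}\,dz_j\,d\bar z_k$ gives $\Omega=dz_1\wedge dz_2\wedge dz_3$ constant length, so it is Ricci-flat. It is flat on the fibers $x=\mathrm{const}$, on which both $\operatorname{Re}\Omega$ and the K\"ahler form $\sum\phi_{jk}\,dx_j\wedge dy_k$ vanish. All of this is invariant under $\Z^3\rtimes\Gamma$, which acts freely and properly on the simply connected space $\tilde B\times\R^3$ with quotient $X$.
\end{proof}

When $S/\Gamma=\Sigma$, this is the space $TB/\Lambda$ of the introduction. We can now state the result in full. Let $m_0,m_1,\ldots=2,3,7,18,\ldots$ be the increasing sequence with $m_{n+1}=3m_n-m_{n-1}$.

\begin{The}\label{thm:main}
For every $n\ge0$ there is an equivariant hyperbolic affine sphere modeled on $\Sigma$ such that:
\begin{enumerate}[(i)]
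\item Its Pick differential is $c_nQ_*$ for some $c_n\in\C$, and its Blaschke metric is $g^{(n)}=e^{2u_n}g_0$, where $u_n$ is the unique bounded solution of \eqref{eq:Tz}.
\item Its monodromy lies in $\SL_3(\Z)$ and is maximally unipotent at each puncture.
\item Coning it gives a semi-flat Calabi--Yau $3$-fold $X_n=TB/\Lambda_n$, fibered over $B$ by special Lagrangian tori, with
\[
H_1(X_n,\Z)\cong\Z^2\oplus\Z/2\oplus(\Z/2m_n)^2\,.
\]
In particular, the $X_n$ are pairwise non-homeomorphic, hence non-isometric.
\item The areas of $(\Sigma,g^{(n)})$ are finite and tend to infinity. In particular, infinitely many of the Blaschke metrics are pairwise non-isometric, and the corresponding affine spheres are non-congruent.
\end{enumerate}
\end{The}

Here {\em maximally unipotent} means having minimal polynomial $(\lambda-1)^3$. We construct the groups in Section~\ref{sec:groups} and identify the quotients of their affine spheres in Section~\ref{sec:quotient}.

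\section{The monodromy groups}\label{sec:groups}

Let $r,s$ be positive integers with
\begin{equation}\label{eq:Markov}
r^2+s^2+1=3rs\,,
\end{equation}
and put $m=r+s$. The substitution $(r,s)\mapsto(s,3s-r)$ preserves \eqref{eq:Markov}. Starting from $(1,1)$, it produces the Fibonacci pairs $(1,2),(2,5),(5,13),\ldots$, so every $m_n$ occurs as a value of $m$. From \eqref{eq:Markov} we need only that $r$ and $s$ are coprime and that
\begin{equation}\label{eq:cubes}
r^3+s^3=m(2rs-1)\,.
\end{equation}

Let $\sigma$ be the cyclic permutation $e_1\mapsto e_2\mapsto e_3\mapsto e_1$ of the standard basis, and define
\begin{equation}\label{eq:U}
U_1=\begin{pmatrix}1&4rm-2s^2&2r^2\\0&1+2rs&2s^2\\0&-2r^2&1-2rs\end{pmatrix},\qquad
U_2=\sigma U_1\sigma^{-1},\qquad U_3=\sigma^{-1}U_1\sigma\,.
\end{equation}

\begin{The}\label{thm:groups}
The group $\Gamma=\langle U_1,U_2,U_3\rangle\subset\SL_3(\Z)$ has the following properties.
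\begin{enumerate}[(i)]
\item The $U_k$ are maximally unipotent, $U_3U_2U_1=\mathrm I$, and $U_1U_2\ne U_2U_1$.
\item $\Gamma$ preserves a proper cone.
\item $\tr(U_1U_2^{-1})=3+8m^2$, and the sublattice $L=\sum_k(U_k-\mathrm I)\Z^3$ satisfies $\Z^3/L\cong\Z/2\oplus(\Z/2m)^2$.
\end{enumerate}
\end{The}
\begin{proof}
We use three linear forms, which are cyclically permuted by $\sigma$:
\[
\ell_1=rx_2+sx_3\,,\qquad \ell_2=rx_3+sx_1\,,\qquad \ell_3=rx_1+sx_2\,.
\]

(i) Put $N_k=U_k-\mathrm I$, and let $0,a,b$ be the columns of $N_1$. By \eqref{eq:cubes},
\begin{equation}\label{eq:ab}
sa-rb=2m\,e_1\,.
\end{equation}
Since $N_1a=2r(sa-rb)$ and $N_1b=2s(sa-rb)$, we get $N_1^2x=4m\,\ell_1(x)e_1$. Hence $N_1^2\ne0=N_1^3$. The only eigenline of $U_k$ is $\R e_k$, so $U_1$ and $U_2$ do not commute.

Let $v=(2r^2,2s^2,1-2rs)$ be the last column of $U_1$. The matrix $\tau=U_1\sigma^{-1}$ sends $e_2\mapsto e_1\mapsto v$ and $e_3\mapsto e_2+a$. Therefore
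\[
\tau v=2r^2v+2s^2e_1+(1-2rs)(e_2+a)=e_2\,,
\]
where the first coordinate, $4r(r^3+s^3)-4rm(2rs-1)$, vanishes by \eqref{eq:cubes}. Thus $\tau$ cyclically permutes the basis $e_2,e_1,v$, and $\tau^3=\mathrm I$. It follows that
\[
U_3U_2U_1=(\sigma^{-1}\tau\sigma^{-1})(\sigma\tau)(\tau\sigma)=\mathrm I\,.
\]

(ii) Consider the two adjacent simplicial cones
\[
P_\pm=\{\ell_1\ge0\,,\ \ell_2\ge0\,,\ \pm x_3\ge0\}\,.
\]
On $P_-$ we have $rx_2\ge-sx_3\ge0$ and $sx_1\ge-rx_3\ge0$. So $x_1$, $x_2$, and all three $\ell_k$ are nonnegative there, which shows that
\[
\sigma^{\pm1}P_-\subset P_+\,.
\]
Let $R$ be the linear map which fixes $e_1,e_2$ and sends $e_3$ to $v$. Since $\ell_1(v)=s$ and $\ell_2(v)=r$, it preserves $\ell_1$ and $\ell_2$. It multiplies $x_3$ by $1-2rs<0$, so it exchanges $P_+$ and $P_-$. As $\tau=R\sigma^{-1}R^{-1}$, we conclude that
\[
\tau^{\pm1}P_+\subset P_-\,.
\]

The closed positive octant $T$ is $\sigma$-invariant and lies in $P_+$. Every element $\gamma$ of $G=\langle\sigma,\tau\rangle\supset\Gamma$ is a word in which the letters $\sigma^{\pm1}$ and $\tau^{\pm1}$ alternate, so the two inclusions give $\gamma T\subset P_+\cup P_-$. Let $C$ be the interior of the convex hull of $\bigcup_{\gamma\in G}\gamma T$. This is a nonempty, $G$-invariant, open convex cone on which $\ell_1\ge0$. By $\sigma$-invariance, also $\ell_2,\ell_3\ge0$ on $C$. The three forms have determinant $r^3+s^3\ne0$, so $C$ is proper.

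(iii) Since $U_2U_1$ is unipotent, $\tr(N_1N_2)=0$. Using $U_2^{-1}=\mathrm I-N_2+N_2^2$ and $N_2^2x=4m\,\ell_2(x)e_2$, we find
\[
\tr(U_1U_2^{-1})=3+\tr(N_1N_2^2)=3+4m\,\ell_2(a)=3+8m^2\,,
\]
because $\ell_2(a)$ is the first coordinate of \eqref{eq:ab}.

The lattice $L$ is spanned by the cyclic permutations of $a$ and $b$, so it contains $2m\Z^3$ by \eqref{eq:ab}. Modulo $2m$ we have $2s\equiv-2r$, hence $b\equiv-a\equiv2r^2(1,1,1)$. As $r$ is prime to $m$, it follows that $L=2m\Z^3+2\Z(1,1,1)$. The quotient is read off in the basis $(1,1,1),e_1,e_2$.
\end{proof}

\begin{Rem}
For $r=s=1$ the map $R$ is a reflection, and $\Gamma$ preserves the quadratic form $x_1x_2+x_2x_3+x_3x_1$. This is the uniformization of $\Sigma$. In general the construction moves one ideal triangle across an edge by $R$, and \eqref{eq:Markov} makes the result integral.
\end{Rem}

\section{The quotient surface}\label{sec:quotient}

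\begin{The}\label{thm:cusps}
Let $U_1,U_2,U_3\in\SL_3(\R)$ be maximally unipotent, with $U_3U_2U_1=\mathrm I$ and $U_1U_2\ne U_2U_1$. Suppose that the group $\Gamma$ they generate preserves a proper cone $C$, with affine sphere $S$. Then:
\begin{enumerate}[(i)]
\item $\Gamma$ is free on $U_1,U_2$ and acts freely and properly on $S$. The quotient is biholomorphic to $\Sigma$, and the $U_k$ represent loops around the three punctures.
\item On $\Sigma$ the Blaschke metric $g=e^{2u}g_0$ has finite area, $Q\in\C Q_*$, and $u$ is the unique bounded solution of \eqref{eq:Tz}.
\end{enumerate}
\end{The}
\begin{proof}
An element of $\Gamma$ fixing $f\in S$ preserves an inner product on $T_fS\oplus\R f=\R^3$, so it is diagonalizable over $\C$. Hence no $U_k$ has a fixed point in $S$. If $S$ were biholomorphic to $\C$, then $U_1$ and $U_2$ would be translations and would commute. By uniformization $S\cong\HH^2$, so $\Gamma$ embeds in ${\bf PSL}_2(\R)$, and each $U_k$ becomes hyperbolic or parabolic.

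{\bf Step 1}: {\em each $U=U_k$ is parabolic, and the cusp of $S/\langle U\rangle$ has a neighborhood of finite Blaschke area.}
Let $Z=\log U$, and choose $p\in C$ with $Z^2p\ne0$. After scaling $p$, the coordinates $(t,x,y)$ in the basis $p,Zp,Z^2p$ are unimodular. On the plane $t=1$ the map $U$ acts by
\[
(x,y)\mapsto(x+1,\,y+x+\tfrac12)
\]
and preserves $h=2y-x^2-1$. The orbit of $p$ consists of the points $(j,j^2/2)$, $j\in\Z$. Their convex hull contains $\{2y\ge x^2+\frac14\}$, and therefore $\{h>0\}$. So $C$ contains the round cone $C'$ over $\{h>0\}$. The affine sphere of $C'$ is a hyperboloid, with $w_{C'}=\sqrt h$ on $t=1$, as one checks in \eqref{eq:MA}. Lemma~\ref{lem:compare} gives $w_C\ge\sqrt h$ on $\{h>0\}$.

Let $E\subset S$ be the radial projection of $\{t=1,\ h\ge1\}$. The Blaschke area of $E/\langle U\rangle$ is
\[
\int_0^1\!\!\int_{h\ge1}w_C^{-3}\,dy\,dx\le\frac12\int_1^\infty h^{-3/2}\,dh=1\,.
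\]
The rays through $E$ accumulate at only one further ray, $\R_+Z^2p$, which is pointwise fixed by $U$ and hence misses $S$. So $E/\langle U\rangle\cong S^1\times[1,\infty)$ is a closed, noncompact subset of the cylinder $S/\langle U\rangle$ with compact frontier. It therefore contains a neighborhood of an end. Since $g_0\le g$ by Lemma~\ref{lem:estimates}, this end has finite hyperbolic area. Among the ends of hyperbolic cylinders, only the cusp of a parabolic transformation has finite area.

{\bf Step 2}: {\em the quotient is $\Sigma$.}
The parabolic transformations $U_1,U_2$ do not commute, so their fixed points are distinct. After conjugation in ${\bf PSL}_2(\R)$ they are given by
\begin{equation}\label{eq:level2}
\begin{pmatrix}1&2\varepsilon\\0&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\\beta&1\end{pmatrix},\qquad \varepsilon=\pm1\,,\quad\beta\ne0\,.
\end{equation}
Their product $U_3^{-1}$ is also parabolic, so $|2+2\varepsilon\beta|=2$ and $\beta=-2\varepsilon$. We have found the standard free generators of the level two congruence subgroup of ${\bf PSL}_2(\Z)$. This group uniformizes $\Sigma$, and $U_1,U_2,U_3$ generate stabilizers of its three cusps. This proves (i).

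{\bf Step 3}: {\em the behavior at the punctures.}
Step 1 now shows that $(\Sigma,g)$ has finite area. In a coordinate $z$ centered at a puncture, write $Q=q\,dz^3$ and $g=\lambda|dz|^2$. Lemma~\ref{lem:estimates}(i) says that
\begin{equation}\label{eq:area}
2|q|^{2/3}\le\lambda\,,
\end{equation}
so the subharmonic function $|q|^{2/3}$ is integrable near $0$. The mean value inequality on the disk of radius $|z|/2$ about $z$ gives $|q(z)|^{2/3}=o(|z|^{-2})$, that is, $z^3q(z)\to0$. Hence $Q$ has at most double poles, and $Q/Q_*$ is holomorphic on $\P^1$, thus constant. The norm $|Q_*|_{g_0}$ is $O(|z|\,|\log|z||^3)$ at each puncture, so it is bounded on $\Sigma$. By Lemma~\ref{lem:estimates}(ii) the function $u$ is bounded. Any bounded solution of \eqref{eq:Tz} defines a complete metric, so it equals $u$ by Lemma~\ref{lem:estimates}(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
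Let $\Gamma_n$ be the group of Theorem~\ref{thm:groups} with $m=m_n$, and let $S_n$ be the affine sphere of its invariant cone. Theorem~\ref{thm:cusps} shows that $S_n\subset\R^3$ is an equivariant affine sphere modeled on $\Sigma$, with monodromy group $\Gamma_n\subset\SL_3(\Z)$, and gives (i) and (ii).

Lemma~\ref{lem:cone} provides the semi-flat Calabi--Yau $3$-fold $X_n$ over $B$. Since $\Gamma_n$ is free of rank two, the abelianization of $\pi_1(X_n)=\Z^3\rtimes\Gamma_n$ is $\Z^2\oplus\Z^3/L$. So (iii) follows from Theorem~\ref{thm:groups}(iii).

For (iv), suppose that the areas stay bounded along a subsequence. Then so do the $c_n$, by \eqref{eq:area}, and the $u_n$, by Lemma~\ref{lem:estimates}(ii). By \eqref{eq:level2}, the element $\gamma=U_1U_2^{-1}$ acts on $\HH^2$ with trace $6$ for every $n$. It therefore moves some point of $S_n$ along a path whose Blaschke length $d$ is bounded independently of $n$.

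Along this path, parametrized by arc length, consider the frame $F=(\epsilon_1,\epsilon_2,f)$ with $\epsilon_1,\epsilon_2$ orthonormal and $\nabla^g$-parallel. By \eqref{eq:structure} and $|Q|_g\le1$, we have $F'=F\Theta$ with $\|\Theta\|\le\kappa$ for a universal constant $\kappa$. Moreover $\gamma F(0)=F(d)\,O$ for an orthogonal matrix $O$. Hence
\[
3+8m_n^2=\tr\gamma=\tr\big(F(0)^{-1}F(d)\,O\big)\le3e^{\kappa d}\,,
\]
which is impossible since $m_n\to\infty$.
\end{proof}

\end{document}
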